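\documentclass{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Asingle}{\A_{\mathrm{single}}}
\newcommand{\Adec}{\A_{\mathrm{dec}}}
\newcommand{\Aarb}{\A_{\mathrm{arb}}}
\newcommand{\Arand}{\A_{\mathrm{rand}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tuning Multiplicative Weights against the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

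\begin{abstract}
How much regret must the multiplicative weights algorithm suffer if its learning rate may change from round to round? With $k$ experts and $T$ rounds, the textbook tuning guarantees $\sqrt{(T/2)\ln k}$. Gravin, Peres and Sivan asked for the exact answer for constant, decreasing, arbitrary and random schedules. We show that the textbook bound can be beaten: a rate that rises toward the end guarantees $\sqrt{(T/2)\ln(k/\sqrt2)}+O(\log T)$. When $k$ is even, no schedule, deterministic or random, does better to leading order. When $k$ is odd, we find the leading constant in closed form for all three deterministic families, and to within $1.5\%$ for random schedules. The constants come from areas under a curve that trades entropy against variance. When the horizon is unknown, we find the best constant among all deterministic schedules; for even $k$ it is that of the familiar bound $\sqrt{T\ln k}$. When the horizon is geometric, we find the exact regret of the best constant rate for every $k$, closing a gap of a factor of two.
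\end{abstract}

\section{Introduction}

Consider a player who follows one of $k$ experts in each of $T$ rounds, while an adversary assigns the experts gains in $[0,1]$. The multiplicative weights algorithm picks each expert with probability proportional to $e^{\eta G}$, where $G$ is that expert's cumulative gain and $\eta$ is the \emph{learning rate}. With $\eta=\sqrt{8\ln k/T}$ its regret is at most $\sqrt{(T/2)\ln k}$ \citep[Theorem~2.2]{CBL06}. The rate need not be constant, however, and many implementations vary it. What is the best way to do so?

\citet{GPS17} set the goal of computing the optimal regret, for each $k$ and to leading order in $T$, of four families of schedules: constant, decreasing, arbitrary and random. They settled the first two families for even $k$. For the last two they left a gap of a factor of about $3/2$ for every $k$. Can any schedule beat the textbook bound? If so, which one is best, and what does its worst input look like? How do the answers change when $T$ is not known?

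\paragraph{Our results.}
Let $d_k=0$ for even $k$, and let
\[
d_k=-\tfrac16\left(k^{-2}+\ln(1-k^{-2})\right)\approx \tfrac{1}{12}k^{-4}\qquad\text{for odd }k.
\]
For every $k\ge2$, we show that the optimal regret is $(1+o(1))\sqrt{TL/2}$ (Theorem~\ref{thm:main}), where
\begin{enumerate}
\item $L=\ln k$ for constant rates,
\item $L=\ln k-d_k$ for decreasing rates,
\item $L=\ln(k/\sqrt2)-d_k$ for arbitrary deterministic schedules.
\end{enumerate}
For even $k$, random schedules have the same value as deterministic ones. For random schedules and odd $k$ we fall short of an exact answer. Our bounds there differ by a factor of $1+O(k^{-3})$, which never exceeds $1.015$.

The improvement over the textbook bound is achieved by the schedule
\begin{equation}\label{eq:schedule}
\eta_t=\max\left\{\sqrt{\frac{8\ln(k/\sqrt2)}{T}},\ \sqrt{\frac{4\ln 2}{T-t+1}}\right\},
\end{equation}
whose regret is at most $\sqrt{(T/2)\ln(k/\sqrt2)}+1+\frac15\ln T$ for all $k$ and $T$ (Theorem~\ref{thm:explicit}). With two experts this cuts the regret by a factor of $\sqrt2$, and leaves it less than $5\%$ above that of the best algorithm of any kind (Table~\ref{tab:values}).

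\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$k$ & constant & decreasing & arbitrary & random & any algorithm\\
\midrule
2 & 0.5887 & 0.5887 & 0.4163 & 0.4163 & 0.3989\\
3 & 0.7412 & 0.7408 & 0.6128 & $[0.6039,\,0.6128]$ & 0.5319\\
4 & 0.8326 & 0.8326 & 0.7210 & 0.7210 & 0.6267\\
\bottomrule
\end{tabular}
\caption{Optimal regret divided by $\sqrt T$, as $T\to\infty$. The last column is due to \citet{Cover65}, \citet{ABG17} and \citet{BEZ20}.}
\label{tab:values}
\end{table}

These values have a common explanation. The adversary has two sources of regret. It can lower the entropy of the player's distribution, which pays in proportion to $1/\eta_t$. It can also oscillate in place, which pays in proportion to $\eta_t$ times a variance. It cannot have high variance at low entropy, and $L$ is the area under the curve that describes this trade-off. The optimal schedule follows the same curve.

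We then turn to unknown horizons. For a single deterministic schedule that must work for all $T$, we find the optimal constant for every $k$. For even $k$ the optimal regret is $(1+o(1))\sqrt{T\ln k}$, even among random schedules (Theorem~\ref{thm:anytime}). For a game that stops with probability $\delta$ in each round, we show that the best constant rate has regret asymptotic to $\sqrt{(2/\delta)\max_q q(1-q)\ln(kq)}$ (Theorem~\ref{thm:geometric}).

\paragraph{Comparison to prior work.}
The closest work is \citet{GPS17}. For even $k$ they prove that $\sqrt{(T/2)\ln k}$ is tight for constant and decreasing rates. For arbitrary and random schedules they prove a lower bound of $2/3$ times this value, which they raise to $0.68$. For odd $k$ their bounds lose a further factor of $\sqrt{1-k^{-2}}$. With a geometric horizon they obtain $0.391/\sqrt\delta$ for two experts, and bounds a factor of two apart for general $k$. We use their two basic moves: looping between two teams of experts, and letting a leader pull away. They also suggested that a higher rate near the end should help the player, and that a non-uniform stopping time for the loop should help the adversary. Both suggestions turn out to be right. The additional ingredients we need are an adversary that discards experts in stages, and, for odd $k$, a feedback rule that holds the player at a chosen distribution however erratic the schedule is.

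For unknown horizons, the guarantee $\sqrt{T\ln k}$ for rates proportional to $1/\sqrt t$ appears in \citet{CZ10}. \citet{HLPR20} remark that it is tight for schedules of that particular form. Theorem~\ref{thm:anytime} covers all schedules.

\paragraph{Other related work.}
The algorithm goes back to \citet{Vovk90}, \citet{LW94} and \citet{FS97}. Its constant is optimal among all algorithms as $k\to\infty$ \citep{CFHHSW97}. Our upper bounds start from the standard decomposition of regret through the mixability gap; see \citet{REGK14}, who also study rates that depend on the data. Such rates are outside our scope. Increasing rates have been used to create negative regret terms in bandit problems \citep{ALNS17}, and the entropy of the current distribution appears in the regret bounds of \citet{ITH22}. \citet{DSS19} treat a learner's cumulative payoffs as a state that its opponent controls. Lemma~\ref{lem:steer} applies this technique at the scale $\sqrt T$ instead of $T$. For general algorithms without a fixed horizon, see \citet{HLPR20}, \citet{KKW20} and \citet{CD26}. The last of these describes a recent anytime algorithm of Cai et al.\ with regret $(1+o_k(1))\sqrt{(T/2)\ln k}$. By Theorem~\ref{thm:anytime}, no schedule for multiplicative weights can match it.

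\section{Model and Preliminaries}

\subsection{Experts and schedules}

Fix $k\ge2$. In round $t$ the experts receive gains $g_t\in[0,1]^k$, and $G_t=g_1+\dots+g_t$. For $\eta\ge0$, let $p^\eta(G)$ be the distribution with coordinates proportional to $e^{\eta G_i}$. We call $\theta=1/\eta\in(0,\infty]$ the \emph{temperature}.

\begin{definition}[Schedule]
A \emph{schedule} is a sequence of distributions $F_1,F_2,\dots$ on $[0,\infty)$. In round $t$ the player draws $\eta_t\sim F_t$ and then an expert from $p^{\eta_t}(G_{t-1})$. With $p_t=\E\,p^{\eta_t}(G_{t-1})$, the regret is
\[
\Reg_T=\max_iG_{T,i}-\sum_{t=1}^T\ip{p_t}{g_t},
\]
and $\Reg^*_T$ is its supremum over all gain sequences.
\end{definition}

Following \citet{GPS17}, we write $\Asingle\subset\Adec\subset\Aarb\subset\Arand$ for the constant, nonincreasing, arbitrary deterministic, and random schedules. A schedule does not depend on the gains, but until Section~\ref{sec:unknown} it may depend on $T$. We define
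\[
R_k(\A)=\lim_{T\to\infty}\ \inf_{\A}\ \Reg^*_T/\sqrt T
\]
when the limit exists. Our upper bounds allow gains in $[0,1]$. Our lower bounds use only gains in $\{0,1\}$ that are fixed before play begins.

\subsection{Entropy and variance}

For a distribution $p$ on $[k]$, let $H(p)=-\sum_ip_i\ln p_i$ and
\[
v(p)=4\max_{S\subseteq[k]}p(S)(1-p(S))\in[0,1].
\]
Variance is convex, so $v(p)/4$ is the largest variance under $p$ of a vector in $[0,1]^k$.

Let $J$ be the set of odd-numbered experts. For odd $k$, consider the distribution that spreads mass $(1+z)/2$ evenly over $J$ and the rest evenly over its complement. Its entropy is
\[
\psi(z)=\frac{1+z}{2}\ln\frac{k+1}{1+z}+\frac{1-z}{2}\ln\frac{k-1}{1-z}.
\]
We have $\psi'(z)=\artanh(1/k)-\artanh z$, so $\psi$ increases on $[-1,1/k]$, and $\psi(1/k)=\ln k$. Let $\bar h=\psi(0)$ for odd $k$ and $\bar h=\ln k$ for even $k$. Define $W$ on $[0,\ln k]$ by
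\[
W(h)=\begin{cases}
h/\ln2, & 0\le h\le\ln2,\\
1, & \ln 2\le h\le\bar h,\\
1-z^2, & h=\psi(z),\ 0\le z\le1/k\quad(k\text{ odd}).
\end{cases}
\]
Let $W^+$ equal $1$ on $[0,\bar h]$ and $W$ elsewhere. The following facts are proved in the appendix.

\begin{lemma}\label{lem:envelope}
The functions $W$ and $W^+$ are continuous and concave, and $W^+$ is nonincreasing. Every distribution $p$ satisfies $v(p)\le W(H(p))\le H(p)/\ln 2$. Moreover,
\[
\int_0^{\ln k}W=\ln(k/\sqrt2)-d_k,\qquad \int_0^{\ln k}W^+=\ln k-d_k.
\]
\end{lemma}

We will also use a standard decomposition of the regret. Let $\varphi(\eta)=(e^\eta-1-\eta)/\eta$, so that $\varphi(\eta)=\eta/2+O(\eta^2)$ for bounded $\eta$. For deterministic $\eta_t>0$, the \emph{mixability gap} is $\mu_t=\theta_t\ln\sum_ip_{t,i}e^{\eta_tg_{t,i}}-\ip{p_t}{g_t}$.

\begin{lemma}\label{lem:decomp}
For every deterministic schedule with positive rates and every $\theta_0\ge0$,
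\[
\Reg_T\le\theta_0\ln k+\sum_{t=1}^T\Big[(\theta_t-\theta_{t-1})H(p_t)+\mu_t\Big],
\qquad
0\le\mu_t\le\min\Big\{\frac{\eta_t}{8},\frac{\varphi(\eta_t)v(p_t)}{4}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $\Phi_\theta(G)=\max_p\{\ip pG+\theta H(p)\}$. For $\theta>0$ this equals $\theta\ln\sum_ie^{G_i/\theta}$, and the maximizer is $p^{1/\theta}(G)$. Hence
\[
\Phi_{\theta_t}(G_{t-1})-\Phi_{\theta_{t-1}}(G_{t-1})\le(\theta_t-\theta_{t-1})H(p_t),\qquad
\Phi_{\theta_t}(G_t)-\Phi_{\theta_t}(G_{t-1})=\ip{p_t}{g_t}+\mu_t.
\]
Sum over $t$, and use $\Phi_{\theta_0}(0)=\theta_0\ln k$ and $\Phi_{\theta_T}(G_T)\ge\max_iG_{T,i}$. The bounds on $\mu_t$ follow from Jensen's inequality, Hoeffding's lemma, and the inequality $e^{\eta x}\le1+\eta x+(e^\eta-1-\eta)x^2$ for $x\le1$.
\end{proof}

\section{Tuning for a known horizon}

\subsection{Beating the constant rate}

We first analyze the schedule from the introduction. When the temperature falls, the entropy term in Lemma~\ref{lem:decomp} is negative. Since variance requires entropy, this term can pay for the mixability gap.

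\begin{theorem}\label{thm:explicit}
For all $k\ge2$ and $T\ge1$, the schedule \eqref{eq:schedule} has
\[
\Reg^*_T\le\sqrt{(T/2)\ln(k/\sqrt2)}+1+\tfrac15\ln T .
\]
\end{theorem}
\begin{proof}
Let $L=\ln(k/\sqrt2)$. We may assume $L\le2T$, since the regret is at most $T$. Put $\theta_0=\sqrt{T/(8L)}$ and $\nu_n=\sqrt{n/(4\ln2)}$. Then $\theta_t=\min\{\theta_0,\nu_{T-t+1}\}$, and $\theta_0\le\nu_T$ because $8L\ge4\ln 2$. Let $r$ be the number of integers $n\ge1$ with $\nu_n<\theta_0$, so that $r\ge4\theta_0^2\ln2-1$.

Apply Lemma~\ref{lem:decomp}. The initial term and the first $T-r$ rounds contribute at most
\[
\theta_0\ln k+\frac{T-r}{8\theta_0}\le\theta_0L+\frac{T+1}{8\theta_0}\le\sqrt{TL/2}+\frac12 .
\]
If $r=0$ we are done. Otherwise, the round with $T-t+1=r$ contributes at most $1/(8\nu_r)$. Now take a round with $T-t+1=n<r$. We have $(\nu_{n+1}-\nu_n)\ln2\ge1/(8\nu_{n+1})$ and $H(p_t)\ge v(p_t)\ln2$. Also $\varphi(\eta)\le\eta/2+0.27\eta^2$ for $\eta\le1/\nu_1$, because $(\varphi(\eta)-\eta/2)/\eta^2$ is increasing and is below $0.27$ at $1/\nu_1$. This round therefore contributes at most
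\[
v(p_t)\left(\frac{\varphi(1/\nu_n)}4-\frac1{8\nu_{n+1}}\right)\le\frac1{8\nu_n}-\frac1{8\nu_{n+1}}+\frac{0.19}{n}.
\]
The last $r$ rounds sum to at most $1/(8\nu_1)+0.19(1+\ln T)\le0.4+0.19\ln T$.
\end{proof}

\subsection{Schedules from concave curves}

More generally, every concave curve above $W$ yields a schedule, and the area under the curve bounds its regret.

\begin{theorem}\label{thm:upper}
Let $U\ge W$ be continuous and concave on $[0,\ln k]$, and let $A=\int_0^{\ln k}U$. There are schedules in $\Aarb$ with $\Reg^*_T\le(\sqrt{A/2}+o(1))\sqrt T$. They can be taken in $\Adec$ if $U$ is nonincreasing, and in $\Asingle$ if $U$ is constant.
\end{theorem}
\begin{proof}
Bernstein polynomials preserve concavity, monotonicity and constancy. After replacing $U$ by one of them plus a small constant, which increases $A$ by an arbitrarily small amount, we may assume that $U$ is a positive polynomial. For $s\in[0,1]$, define $h(s)$ and $\vartheta(s)$ by
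\[
\int_{h(s)}^{\ln k}U=sA,\qquad \vartheta(s)=\frac{U(h(s))}{\sqrt{8A}},
\]
and set $\theta_t=\sqrt T\,\vartheta(t/T)$ for $0\le t\le T$. Since $h$ decreases, the schedule lies in the stated family. Differentiating gives $h'=-A/U(h)$ and $\vartheta'=-U'(h)/(8\vartheta)$.

By Lemma~\ref{lem:envelope} and concavity, every $p$ satisfies $v(p)\le U(h)+U'(h)(H(p)-h)$. Therefore
\[
\vartheta'H(p)+\frac{v(p)}{8\vartheta}=\frac{v(p)-U'(h)H(p)}{8\vartheta}\le\frac{U(h)-U'(h)h}{8\vartheta}=\sqrt{A/8}+\vartheta'h .
\]
As $\vartheta$ is smooth and positive, the $t$th summand in Lemma~\ref{lem:decomp} is at most $T^{-1/2}$ times the right side at $s=t/T$, plus $O(1/T)$. Summing and integrating by parts, with $h(0)=\ln k$ and $h(1)=0$, we get
\[
\frac{\Reg^*_T}{\sqrt T}\le\vartheta(0)\ln k+\sqrt{A/8}+\int_0^1\vartheta'h+o(1)=\sqrt{A/8}-\int_0^1\vartheta h'+o(1).
\]
Finally, $-\vartheta h'=\sqrt{A/8}$.
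\end{proof}

\subsection{The geometry of the adversary}

We now show that these areas are also lower bounds. The adversary holds the player at some distribution and loops there between $J$ and its complement. At random times it moves the player to a distribution of lower entropy. The times must be random, since otherwise the player could lower the temperature just while the adversary moves. Write $w(p)=4p(J)(1-p(J))$.

\begin{definition}[Plan]
A \emph{plan} consists of distributions $\pi^0,\dots,\pi^m$ with strictly decreasing entropies $h_j=H(\pi^j)$, together with independent random times $\tau_1,\dots,\tau_m$. The times have densities $f_1,\dots,f_m$ supported on successive, non-overlapping subintervals of $[0,1]$. With $w_j=w(\pi^j)$, $\tau_0=0$ and $\tau_{m+1}=\infty$, the \emph{profile} of the plan is
\[
\alpha(s)=\sum_{j=1}^m(h_{j-1}-h_j)f_j(s),\qquad \beta(s)=\sum_{j=0}^mw_j\Pr[\tau_j\le s<\tau_{j+1}].
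\]
The plan is \emph{enforceable} against a family $\A$ if, for every $M\ge1$, every schedule in $\A$ satisfies
\begin{equation}\label{eq:enforce}
\frac{\Reg^*_T}{\sqrt T}\ge\int_0^1\E\left[\alpha(s)\min\Big\{\frac{\theta_{\lceil sT\rceil}}{\sqrt T},M\Big\}+\frac{\beta(s)}8\min\big\{\eta_{\lceil sT\rceil}\sqrt T,M\big\}\right]ds-o(1),
\end{equation}
where the $o(1)$ term does not depend on the schedule.
\end{definition}

Thus $\alpha$ is the expected rate at which entropy is spent, and $\beta$ measures the expected variance of the loop. We will repeatedly use that, for $a,b\ge0$ and $x\in(0,\infty]$,
\begin{equation}\label{eq:amgm}
a\min\{x,M\}+b\min\{1/x,M\}\ge\min\{2\sqrt{ab},\,Ma,\,Mb\}.
\end{equation}

Which plans are enforceable? Let $u_n$ be the uniform distribution on $\{1,\dots,n\}$. The adversary can hold the player near $u_n$ without knowing the rate, by keeping these $n$ experts tied and far ahead of the others.

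\begin{lemma}\label{lem:ties}
Every plan with $\pi^j=u_{n_j}$, where $k=n_0>\dots>n_m\ge1$, is enforceable against $\Arand$.
\end{lemma}

Against a deterministic schedule, the adversary can also hold the player at distributions that depend on the rate. Let $\bar u$ spread mass $1/2$ evenly over $J$ and mass $1/2$ evenly over its complement. Note that $\bar u=u_k$ for even $k$. Let $\Gamma$ be the polygonal path $u_k\to\bar u\to u_2\to u_1$. On its first two segments we have $w(p)=W(H(p))$, and the same holds at $u_1$.

\begin{lemma}\label{lem:steer}
Every plan whose distributions lie on $\Gamma$ is enforceable against $\Aarb$.
\end{lemma}

Both lemmas are proved in the appendix. It remains to choose the random times. We choose them so that the product $\alpha\beta$ is constant.

\begin{lemma}\label{lem:area}
Let $h_0>\dots>h_m$, let $w_0,\dots,w_{m-1}>0$, and let $w_m\ge0$. Let $A$ be the area under the polygon with vertices $(h_j,w_j)$. There are times $\tau_j$ whose profile satisfies $\alpha\beta=A$ almost everywhere. If the resulting plan is enforceable against $\A$, then $\liminf_T\inf_\A\Reg^*_T/\sqrt T\ge\sqrt{A/2}$.
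\end{lemma}
\begin{proof}
Let $U$ be the piecewise linear function through the vertices, and define $h(s)$ by $\int_{h(s)}^{h_0}U=sA$. Give $\tau_j$ the density $-h'(s)/(h_{j-1}-h_j)$ on the interval where $h_j<h(s)<h_{j-1}$. On that interval $\Pr[\tau_j\le s]$ is linear in $h(s)$, so $\beta(s)=U(h(s))$. Also $\alpha(s)=-h'(s)=A/U(h(s))$. By \eqref{eq:amgm}, the integrand in \eqref{eq:enforce} is at least $\min\{\sqrt{A/2},M\alpha,M\beta/8\}$. Let $T\to\infty$ and then $M\to\infty$, using monotone convergence.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $k\ge2$,
\[
R_k(\Asingle)=\sqrt{\frac{\ln k}2},\qquad
R_k(\Adec)=\sqrt{\frac{\ln k-d_k}2},\qquad
R_k(\Aarb)=\sqrt{\frac{\ln(k/\sqrt2)-d_k}2}.
\]
For even $k$, $R_k(\Arand)=R_k(\Aarb)$. For odd $k$, every limit point of $\inf_{\Arand}\Reg^*_T/\sqrt T$ lies between
\[
\sqrt{\frac12\Big(\ln\frac{k}{\sqrt2}-\frac1{2k^2}\ln\frac k{k-1}\Big)}\qquad\text{and}\qquad R_k(\Aarb).
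\]
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:envelope}, with $U=1$, $U=W^+$ and $U=W$. We prove the lower bounds one family at a time.

\emph{Random schedules.} For even $k$, use the distributions $u_k,u_2,u_1$, omitting any repetition. The vertices are $(\ln k,1)$, $(\ln2,1)$ and $(0,0)$, and the area is $\ln(k/\sqrt2)$. For odd $k$, use $u_k,u_{k-1},u_2,u_1$. Since $w(u_k)=1-k^{-2}$, the area is smaller by $\frac1{2k^2}\ln\frac k{k-1}$. Now apply Lemmas~\ref{lem:ties} and~\ref{lem:area}.

\emph{Arbitrary schedules.} Use finitely many points on the segment from $u_k$ to $\bar u$, including its ends, followed by $u_2$ and $u_1$. As the mesh shrinks, the polygon converges uniformly to $W$. Now apply Lemmas~\ref{lem:steer} and~\ref{lem:area}.

\emph{Decreasing rates.} Take $\pi^0,\dots,\pi^{m-1}$ on the segment from $u_k$ to $\bar u$, including its ends, and $\pi^m=u_1$. Form the polygon with $w_m$ replaced by $1$, and let $A$ be its area. As the mesh shrinks, $A$ tends to $\int W^+$. Fix a small $\gamma>0$. Take the times of Lemma~\ref{lem:area} for this polygon and multiply them by $1-\gamma$. On $[0,1-\gamma]$ this gives a profile with $\tilde\alpha\tilde\beta=A/(1-\gamma)$.

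In the actual plan we keep $\tau_1,\dots,\tau_{m-1}$ and draw $\tau_m$ uniformly from $[1-\gamma,1]$. Since $w_{m-1}=1$, we have $\beta=\tilde\beta$ on $[0,1-\gamma]$. The function $\alpha$ arises from $\tilde\alpha$ by moving mass to later times. Since $\theta_t$ is nondecreasing, the integral in \eqref{eq:enforce} is at least the corresponding integral for $(\tilde\alpha,\tilde\beta)$ over $[0,1-\gamma]$. Lemma~\ref{lem:steer} and \eqref{eq:amgm} now give the lower bound $\sqrt{(1-\gamma)A/2}$. Let $\gamma\to0$.

\emph{Constant rates.} Use $u_k,\bar u,u_1$. Make the move to $\bar u$ at a uniform time in $[0,\gamma]$, omitting it if $k$ is even. Make the move to $u_1$ at a uniform time in $[1-\gamma,1]$. Then $\int\alpha=\ln k$ and $\int\beta\ge1-2\gamma$. The rate does not depend on $s$, so Lemma~\ref{lem:steer} and \eqref{eq:amgm} give the lower bound $\sqrt{(1-2\gamma)(\ln k)/2}$. Let $\gamma\to0$.
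\end{proof}

\section{Tuning for an unknown horizon}\label{sec:unknown}

Raising the rate near the end requires knowing when the end comes. In this section the player does not know this. The regret is then governed by the largest product of two concave quantities, and the upper bounds rest on the following observation.

\begin{lemma}\label{lem:tangent}
Let $a$ and $b$ be nonnegative concave functions on an interval. Suppose that $ab$ attains a positive maximum at $x^*$, and write $a^*=a(x^*)$, $b^*=b(x^*)$ and $\kappa=\sqrt{b^*/a^*}$. Then $\kappa a(x)+b(x)/\kappa\le2\sqrt{a^*b^*}$ for all $x$.
\end{lemma}
\begin{proof}
By concavity and maximality, $((1-\epsilon)a^*+\epsilon a(x))((1-\epsilon)b^*+\epsilon b(x))\le a^*b^*$ for all $\epsilon\in[0,1]$. Differentiating at $\epsilon=0$ gives $a(x)/a^*+b(x)/b^*\le2$. Multiply by $\sqrt{a^*b^*}$.
\end{proof}

\subsection{One schedule for all horizons}

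Let $c_k=\max_h\sqrt{hW(h)}$. Explicitly, $c_k^2=\ln k$ for even $k$, and $c_k^2=\max_{0\le z\le1/k}(1-z^2)\psi(z)$ for odd $k$.

\begin{theorem}\label{thm:anytime}
The minimum of $\limsup_T\Reg^*_T/\sqrt T$ over all infinite deterministic schedules is $c_k$. Every infinite random schedule has $\limsup_T\Reg^*_T/\sqrt T\ge\sqrt{\ln k}$ if $k$ is even, and $\limsup_T\Reg^*_T/\sqrt T\ge\sqrt{(1-k^{-2})\ln k}$ if $k$ is odd.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:tangent} with $a(h)=h$ and $b(h)=W(h)/4$, and set $\theta_t=\kappa\sqrt t$ for $t\ge0$. By Lemmas~\ref{lem:envelope} and~\ref{lem:decomp},
\[
\Reg_T\le\sum_{t=1}^T\frac1{2\sqrt t}\Big(\kappa H(p_t)+\frac{v(p_t)}{4\kappa}\Big)+O(1+\log T)\le c_k\sqrt T+O(1+\log T).
\]

For the lower bounds, consider the plan that moves from a distribution $\pi$ to $u_1$ at a uniform time in $[1-\gamma,1]$, where $0<\gamma<1/2$. For random schedules take $\pi=u_k$. For deterministic schedules take the point $\pi$ on the segment from $u_k$ to $\bar u$ with $H(\pi)w(\pi)=c_k^2$. The plan is enforceable by Lemma~\ref{lem:ties} or Lemma~\ref{lem:steer}. It suffices to show that $\limsup_T\Reg_T^*/\sqrt T\ge\sqrt{H(\pi)w(\pi)}$.

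For real $x>0$, put $P(x)=\E\min\{\theta_{\lceil x\rceil}/\sqrt x,M\}$ and $Q(x)=\E\min\{\eta_{\lceil x\rceil}\sqrt x,M\}$. Let $\hat\alpha(s)=\sqrt s\,\alpha(s)$ and $\hat\beta(s)=\beta(s)/(8\sqrt s)$ on $[\gamma,1]$, and let both vanish elsewhere. Apply \eqref{eq:enforce} with $M/\sqrt\gamma$ in place of $M$ and substitute $x=sT$:
\[
\frac{\Reg^*_T}{\sqrt T}\ge\frac1T\int_0^\infty\Big[\hat\alpha(x/T)P(x)+\hat\beta(x/T)Q(x)\Big]dx-o(1).
\]
Multiply by $1/T$ and sum over $T\le N$. Write $I_\alpha=\int\hat\alpha$ and $I_\beta=\int\hat\beta$. For $x\le\gamma N$, the coefficient of $P(x)$ is the Riemann sum $\sum_TT^{-2}\hat\alpha(x/T)$, which is $(I_\alpha+o(1))/x$ as $x\to\infty$. The same holds for $Q(x)$ with $I_\beta$. By \eqref{eq:amgm},
\[
\sum_{T\le N}\frac1T\cdot\frac{\Reg^*_T}{\sqrt T}\ge\Big(\min\big\{2\sqrt{I_\alpha I_\beta},MI_\alpha,MI_\beta\big\}-o(1)\Big)\ln N .
\]
Taking $M$ large gives $\limsup_T\Reg^*_T/\sqrt T\ge2\sqrt{I_\alpha I_\beta}$. As $\gamma\to0$, we have $I_\alpha\to H(\pi)$ and $I_\beta\to w(\pi)/4$.
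\end{proof}

\subsection{A geometric horizon}

Suppose now that the number of rounds $N$ is hidden from both sides, with $\Pr[N=n]=\delta(1-\delta)^n$ for $n\ge0$. (Starting at $n=1$ instead changes the expected regret by at most $1$.)

\begin{theorem}\label{thm:geometric}
For every $k\ge2$, the best constant rate satisfies
\[
\lim_{\delta\to0}\ \sqrt\delta\ \inf_{\eta\ge0}\ \sup_{g}\ \E\Reg_N=\max_{1/2\le q\le1}\sqrt{2q(1-q)\ln(kq)} .
\]
\end{theorem}
\begin{proof}
For a constant rate $\eta>0$, the proof of Lemma~\ref{lem:decomp} gives the identity $\Reg_n=\theta\ln(k\max_ip_{n+1,i})+\sum_{t\le n}\mu_t$. Hence
\begin{equation}\label{eq:geo}
\E\Reg_N=\sum_{t\ge1}\delta(1-\delta)^{t-1}\Big[\theta\ln\big(k\max_ip_{t,i}\big)+\frac{1-\delta}\delta\mu_t\Big],
\end{equation}
and both terms in the bracket are nonnegative.

Let $q=\max\{1/2,\max_ip_{t,i}\}$. Then $v(p_t)\le4q(1-q)$, so the bracket is at most $\theta\ln(kq)+\varphi(\eta)q(1-q)/\delta$. Apply Lemma~\ref{lem:tangent} on $[1/2,1]$ with $a(q)=\ln(kq)$ and $b(q)=q(1-q)/2$, and take $\theta=\kappa/\sqrt\delta$. This proves the upper bound.

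For the lower bound, pass to a sequence $\delta\to0$ along which $\theta\sqrt\delta$ has a limit $\vartheta\in[0,\infty]$. If $\vartheta=\infty$, let only expert $1$ gain. The regret is at least $\min\{N,\theta\}/(1+e)$, so $\sqrt\delta\,\E\Reg_N\to\infty$. If $\vartheta=0$, let experts $1$ and $2$ gain alternately. Each pair of rounds adds at least $\frac12-\frac1{1+e^\eta}$ to the regret against expert $1$, so again $\sqrt\delta\,\E\Reg_N\to\infty$.

Otherwise, let $q<1$ attain the maximum in the statement. Let only expert $1$ gain for $\lfloor\theta\ln(q/(1-q))\rfloor$ rounds, and then let experts $1$ and $2$ gain alternately. Uniformly for $t\ge\delta^{-3/4}$, we have $p_t=(q,1-q,0,\dots,0)+o(1)$ and $\mu_t=(\eta/2)(q(1-q)+o(1))$. These rounds carry weight $1-o(1)$ in \eqref{eq:geo}. Therefore
\[
\sqrt\delta\,\E\Reg_N\ge\vartheta\ln(kq)+\frac{q(1-q)}{2\vartheta}-o(1)\ge\sqrt{2q(1-q)\ln(kq)}-o(1).\qedhere
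\]
\end{proof}

For $k=2$ this recovers the constant $0.391$ of \citet{GPS17}. For large $k$ it is asymptotic to $\sqrt{(\ln k)/2}$, the upper end of the range they left open.

The exact value for random schedules and odd $k$ remains open, with or without a known horizon. The adversary of Lemma~\ref{lem:steer} needs to know the rate in order to balance two teams of unequal size, and a random rate prevents this.

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2017)]{ABG17}
Y.~Abbasi-Yadkori, P.~Bartlett, and V.~Gabillon.
Near minimax optimal players for the finite-time 3-expert prediction problem. In \emph{NeurIPS}, 2017.

\bibitem[Agarwal et~al.(2017)]{ALNS17}
A.~Agarwal, H.~Luo, B.~Neyshabur, and R.~Schapire.
Corralling a band of bandit algorithms. In \emph{COLT}, 2017.

\bibitem[Bayraktar et~al.(2020)]{BEZ20}
E.~Bayraktar, I.~Ekren, and X.~Zhang.
Finite-time 4-expert prediction problem. \emph{Communications in Partial Differential Equations}, 2020.

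\bibitem[Calder and Drenska(2026)]{CD26}
J.~Calder and N.~Drenska.
On prediction from expert advice with more than five experts. arXiv:2610.05186, 2026.

\bibitem[Cesa-Bianchi et~al.(1997)]{CFHHSW97}
N.~Cesa-Bianchi, Y.~Freund, D.~Haussler, D.~Helmbold, R.~Schapire, and M.~Warmuth.
How to use expert advice. \emph{Journal of the ACM}, 1997.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL06}
N.~Cesa-Bianchi and G.~Lugosi.
\emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

\bibitem[Chernov and Zhdanov(2010)]{CZ10}
A.~Chernov and F.~Zhdanov.
Prediction with expert advice under discounted loss. In \emph{ALT}, 2010.

\bibitem[Cover(1965)]{Cover65}
T.~Cover.
Behavior of sequential predictors of binary sequences. In \emph{Fourth Prague Conference on Information Theory}, 1965.

\bibitem[de~Rooij et~al.(2014)]{REGK14}
S.~de~Rooij, T.~van Erven, P.~Gr\"unwald, and W.~Koolen.
Follow the leader if you can, hedge if you must. \emph{Journal of Machine Learning Research}, 2014.

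\bibitem[Deng et~al.(2019)]{DSS19}
Y.~Deng, J.~Schneider, and B.~Sivan.
Strategizing against no-regret learners. In \emph{NeurIPS}, 2019.

\bibitem[Freund and Schapire(1997)]{FS97}
Y.~Freund and R.~Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting. \emph{Journal of Computer and System Sciences}, 1997.

\bibitem[Gravin et~al.(2017)]{GPS17}
N.~Gravin, Y.~Peres, and B.~Sivan.
Tight lower bounds for multiplicative weights algorithmic families. In \emph{ICALP}, 2017. arXiv:1607.02834.

\bibitem[Harvey et~al.(2020)]{HLPR20}
N.~Harvey, C.~Liaw, E.~Perkins, and S.~Randhawa.
Optimal anytime regret with two experts. In \emph{FOCS}, 2020. arXiv:2002.08994.

\bibitem[Ito et~al.(2022)]{ITH22}
S.~Ito, T.~Tsuchiya, and J.~Honda.
Nearly optimal best-of-both-worlds algorithms for online learning with feedback graphs. In \emph{NeurIPS}, 2022.

\bibitem[Kobzar et~al.(2020)]{KKW20}
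V.~Kobzar, R.~Kohn, and Z.~Wang.
New potential-based bounds for the geometric-stopping version of prediction with expert advice. In \emph{MSML}, 2020. arXiv:1912.03132.

\bibitem[Littlestone and Warmuth(1994)]{LW94}
N.~Littlestone and M.~Warmuth.
The weighted majority algorithm. \emph{Information and Computation}, 1994.

\bibitem[Vovk(1990)]{Vovk90}
V.~Vovk.
Aggregating strategies. In \emph{COLT}, 1990.

\end{thebibliography}

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:envelope}}

\begin{proof}
The pieces of $W$ agree at their endpoints. Their slopes are $1/\ln2$, $0$ and $-2z/\psi'(z)$, and the last decreases from $0$ as $z$ grows. This gives the claims about shape, and also $W(h)\le h/\ln 2$.

Take a distribution $p$ and a set $S$, and write $p(S)=q=(1+z)/2$, so that $4q(1-q)=1-z^2$. Let $H_2$ denote binary entropy. Then
\[
H(p)\ge H_2(q)=\ln2-\sum_{n\ge1}\frac{z^{2n}}{2n(2n-1)}\ge(1-z^2)\ln2 .
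\]
This proves $v(p)\le W(H(p))$ when $H(p)\le\bar h$.

Otherwise $k$ is odd and $H(p)=\psi(y)$ for some $y\in(0,1/k]$. Passing to the complement if necessary, assume $|S|\ge(k+1)/2$. It suffices to show that $z\ge y$. This is clear if $z\ge1/k$. If $z<1/k$, then $qk<(k+1)/2$. The function $n\mapsto q\ln n+(1-q)\ln(k-n)$ decreases for $n\ge qk$, so
\[
\psi(y)=H(p)\le H_2(q)+q\ln|S|+(1-q)\ln(k-|S|)\le\psi(z).
\]
Since $\psi$ increases on $[-1,1/k]$, we get $z\ge y$.

Finally, $\int(W^+-W)=\frac12\ln2$. For odd $k$, integration by parts gives
\[
\int_0^{\ln k}(1-W^+)=\int_0^{1/k}z^2\psi'(z)\,dz=\int_0^{1/k}\frac{z^3}{3(1-z^2)}\,dz=d_k .\qedhere
\]
\end{proof}

\subsection*{Conventions for Lemmas~\ref{lem:ties} and~\ref{lem:steer}}

Fix $M$. The right side of \eqref{eq:enforce} is continuous in the numbers $h_j,w_j$ and in the densities $f_j\in L^1$, uniformly over $T$ and over schedules. We may therefore replace a plan by an arbitrarily close one. In particular, we assume that the $f_j$ are continuous, with disjoint closed supports in $(0,1)$.

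Put $T_j=\lceil\tau_jT\rceil$ and $\ell=\lceil T^{0.9}\rceil$. For large $T$, the numbers $1,T_1,\dots,T_m,T$ are always more than $\ell$ apart. Uniformly in $t$ and in $0\le x\le\ell$,
\begin{equation}\label{eq:density}
\Pr[T_j=t-x]=\frac{f_j(t/T)+o(1)}T .
\end{equation}
Write $\bar\theta_t=\min\{\theta_t,M\sqrt T\}$ and $\bar\eta_t=\min\{\eta_t,M/\sqrt T\}$. Since $\alpha$ and $\beta$ are now continuous, it suffices to construct a random gain sequence with
\begin{equation}\label{eq:goal}
\E\Reg_T\ge\sum_{t=1}^T\E\left[\frac{\alpha(t/T)\,\bar\theta_t}T+\frac{\beta(t/T)\,\bar\eta_t}8\right]-o(\sqrt T).
\end{equation}
Implicit constants below depend only on $k$, $M$ and the plan.

\subsection*{Proof of Lemma~\ref{lem:ties}}

\begin{proof}
In rounds $T_j\le t<T_{j+1}$, call experts $1,\dots,n_j$ \emph{active}, where $T_0=1$ and $T_{m+1}=\infty$. Draw an independent uniform bit $\sigma$. In a round $t>\sigma$, the odd-numbered active experts gain $1$ if $t-\sigma$ is odd, and the even-numbered active experts gain $1$ otherwise. All other gains are $0$. We bound the regret against expert $1$, who is always active.

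Fix a round $t\ge2$, a rate $\eta$, and the times $T_j$. Let $n=n_j$ be the number of active experts, and put $n^+=\lceil n/2\rceil$ and $n^-=\lfloor n/2\rfloor$. For one value of $\sigma$, the active experts are tied before round $t$ and the odd ones gain. For the other value, the odd ones lead by $1$ and the even ones gain.

In both cases, measure weights relative to the cumulative gain $\lfloor(t-\sigma-1)/2\rfloor$. If $j\ge1$ and $x=t-T_j$, the experts dropped at time $T_j$ trail this level by at most $(x+1)/2$. So the inactive experts have total weight at least
\[
Z=(n_{j-1}-n_j)\,e^{-(x+1)/(2\bar\theta_t)} .
\]
If $j=0$, put $Z=0$. Let $y=Z/(n+Z)$. Averaged over $\sigma$, the regret in round $t$ is at least
\[
\frac12\left[1-\frac{n^+}{n+Z}-\frac{n^-}{n+Z+n^+(e^\eta-1)}\right]
=\frac y2+\frac{n^+n^-(e^\eta-1)}{2(n+Z)(n+Z+n^+(e^\eta-1))}.
\]
The last fraction increases with $e^\eta-1$, which is at least $\bar\eta_t$. Since $w_j=4n^+n^-/n^2$, the fraction is at least $(1-\bar\eta_t)(1-y)^2w_j\bar\eta_t/8$. Using $(1-y)^2\ge1-2y$, we find that for large $T$ the regret in round $t$ is at least
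\begin{equation}\label{eq:tieround}
(1-\bar\eta_t)\left(\frac y2+\frac{w_j\bar\eta_t}8\right).
\end{equation}

Now average over the times $T_j$, which are independent of $\eta$. The expectation of $w_j$ is $\beta(t/T)+o(1)$. For $j\ge1$, regard $y/2$ as a function $K_j(x)$. It is decreasing, it is at most $1/2$, and it is the derivative of $-\bar\theta_t\ln(n_j+Z)$. Since $\bar\theta_t\le M\sqrt T$, its tail beyond $\ell$ is negligible, and so
\[
\sum_{x=0}^{\ell}K_j(x)\ge\bar\theta_t\ln\frac{n_{j-1}}{n_j}-1=\bar\theta_t(h_{j-1}-h_j)-1 .
\]
By \eqref{eq:density}, the expectation of $y/2$ is at least $\alpha(t/T)\bar\theta_t/T-o(T^{-1/2})$, uniformly in $t$ and $\eta$. Substitute this into \eqref{eq:tieround}, average over $\eta\sim F_t$, and sum over $t$. Round $1$ changes either side of \eqref{eq:goal} by $O(1)$, so \eqref{eq:goal} follows.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:steer}}

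\begin{proof}
Write $\osc(B)=\max_iB_i-\min_iB_i$. Let $\one_J$ be the indicator vector of $J$.

\medskip\noindent\textbf{Step 1 (The target).}
For $\epsilon\in[0,1)$, let $\Gamma_\epsilon=(1-\epsilon)\Gamma+\epsilon u_k$. Each segment of $\Gamma_\epsilon$ starts at the point of maximum entropy on the line that contains it. Indeed, the first segment starts at $u_k$. The second preserves the mass of $J$, and starts at a point that is uniform within $J$ and within its complement. The third only moves mass between experts $1$ and $2$, which start with equal mass. By strict concavity, the entropy strictly decreases along $\Gamma_\epsilon$.

After a small perturbation, we may assume that the $\pi^j$ lie on $\Gamma_\epsilon\setminus\{u_k\}$ for some $\epsilon>0$. On the arc from $\pi^0$ to $\pi^m$, all coordinates are then at least some $\rho>0$, and the distance to $u_k$ is bounded below.

Condition on the times $T_j$ and define targets $\pi_0,\dots,\pi_T$ as follows. Start at $\pi_0=\pi^0$. During rounds $T_j+1,\dots,T_j+\ell$, move from $\pi^{j-1}$ to $\pi^j$ along $\Gamma_\epsilon$ at constant speed. In other rounds, stand still. Put $\Delta_t=\pi_t-\pi_{t-1}$ and $\lambda_t=H(\pi_{t-1})-H(\pi_t)\ge0$. Both $\|\Delta_t\|_1$ and $\lambda_t$ are $O(T^{-0.9})$, and both have sum $O(1)$. Since relative entropy is nonnegative,
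\begin{equation}\label{eq:kl}
\ip{\Delta_t}{\ln\pi_t}\ge\lambda_t .
\end{equation}
Summation by parts shows that, for every gain sequence and every $n\le T$,
\begin{equation}\label{eq:parts}
\Reg_n=\Big(\max_iG_{n,i}-\ip{\pi_n}{G_n}\Big)+\sum_{t=1}^nX_t,\qquad X_t=\ip{\pi_t-p_t}{g_t}+\ip{\Delta_t}{G_{t-1}} .
\end{equation}

\medskip\noindent\textbf{Step 2 (The adversary).}
Let $\zeta=T^{-0.1}$. The adversary keeps a vector $B_t$ and a bit $x_t$ such that $G_t-B_t-x_t\one_J$ has equal coordinates. In round $1$ it draws $x_1$ uniformly, plays $g_1=x_1\one_J$, and sets $B_1=0$. In each later round it flips an independent coin.
\begin{itemize}
\item With probability $1-\zeta$ it \emph{loops}. It plays $\one_J$ if $x_{t-1}=0$, and the indicator of the complement of $J$ otherwise. It sets $x_t=1-x_{t-1}$ and $B_t=B_{t-1}$.
\item With probability $\zeta$ it \emph{steers}. It gives gain $1$ exactly to the experts $i$ with $p^{\eta_t}(B_{t-1})_i<\pi_{t,i}$. It sets $x_t=x_{t-1}$ and $B_t=B_{t-1}+g_t$.
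\end{itemize}
As soon as $\osc(B_t)>T^{0.6}$, it \emph{halts} and plays zero gains from then on. The vectors $B_t$ and the halting time depend only on the coins. Each bit $x_t$ is uniform and independent of the coins, because $x_1$ is.

\medskip\noindent\textbf{Step 3 (One round).}
Let $Y_t=\lambda_t\bar\theta_t+w(\pi_t)\bar\eta_t/8$. Fix $t\ge2$, and condition on any outcome of the earlier coins for which the adversary has not halted. We claim that
\begin{equation}\label{eq:oneround}
\E X_t\ge Y_t-\|\Delta_t\|_1-O(T^{-0.6}).
\end{equation}
Write $B=B_{t-1}$, $p=p^{\eta_t}(B)$ and $p'=p^{\eta_t}(B+\one_J)$. The player's distribution is $p$ or $p'$, each with probability $1/2$. The total variation distance between $p$ and $p'$ is $\xi=p'(J)-p(J)\ge0$. Let $D$ be the total variation distance between $p$ and $\pi_t$.

In a loop, $\ip{\pi_t-p_t}{g_t}$ equals $\pi_t(J)-p(J)$ or $p'(J)-\pi_t(J)$, so its average is $\xi/2$. When the adversary steers, it equals $D$ if the player uses $p$, and is at least $D-\xi$ otherwise. The coordinates of $\Delta_t$ sum to zero, so $\ip{\Delta_t}{G_{t-1}}\ge\ip{\Delta_t}B-\|\Delta_t\|_1$. Altogether,
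\begin{equation}\label{eq:three}
\E X_t\ge(1-2\zeta)\frac\xi2+\zeta D+\ip{\Delta_t}B-\|\Delta_t\|_1 .
\end{equation}

Suppose first that $D\ge\zeta$. Then $\zeta D\ge T^{-0.2}$, while $|\ip{\Delta_t}B|\le\|\Delta_t\|_1\osc(B)=O(T^{-0.3})$ and $Y_t=O(T^{-0.4})$. So \eqref{eq:oneround} holds for large $T$.

Suppose now that $D<\zeta$. Then $p$ is bounded away from $u_k$ and from the boundary of the simplex. Hence $\eta_t>0$, and $B-\theta_t\ln p$ has equal coordinates. It follows that $\theta_t=\osc(B)/\osc(\ln p)=O(T^{0.6})$. Also $\|\ln p-\ln\pi_t\|_\infty=O(D)$. By \eqref{eq:kl}, for large $T$,
\[
\ip{\Delta_t}B=\theta_t\ip{\Delta_t}{\ln p}\ge\theta_t\lambda_t-O(T^{-0.3})D\ge\bar\theta_t\lambda_t-\zeta D .
\]
Next, put $q=p(J)$, so that $|q-\pi_t(J)|<\zeta$. Then
\[
\xi=\frac{q(1-q)(e^{\eta_t}-1)}{1+q(e^{\eta_t}-1)}\ge\frac{q(1-q)\bar\eta_t}{1+\bar\eta_t}\ge\frac{w(\pi_t)\bar\eta_t}4-O(T^{-0.6}).
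\]
Substituting these two bounds into \eqref{eq:three} proves \eqref{eq:oneround}.

\medskip\noindent\textbf{Step 4 (Conclusion).}
Let $n$ be the round after which the adversary halts, or $n=T$ if it never does. Then $\Reg_T=\Reg_n$. The first term of \eqref{eq:parts} is always nonnegative. If the adversary halts, that term is at least $\rho\osc(G_n)\ge\rho(T^{0.6}-1)$, which for large $T$ exceeds $\sum_{t\le T}Y_t=O(\sqrt T)$. The event $n\ge t$ depends only on the coins before round $t$, and $X_1\ge-1$. So \eqref{eq:parts} and \eqref{eq:oneround} give
\[
\E\Reg_T\ge\sum_{t=1}^TY_t-O(T^{0.4}).
\]

Finally, average over the times $T_j$. The entropy lost in the $x$th round of the $j$th move does not depend on $T_j$, and these losses sum to $h_{j-1}-h_j$. By \eqref{eq:density}, $\E\lambda_t=(\alpha(t/T)+o(1))/T$. A given round lies inside a move with probability $o(1)$, so $\E w(\pi_t)=\beta(t/T)+o(1)$. Both estimates are uniform in $t$, and \eqref{eq:goal} follows.
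\end{proof}

\end{document}
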